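\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}{Example}

\newcommand{\hd}{\mathsf{head}}
\newcommand{\tl}{\mathsf{tail}}
\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\pob}{\mathsf{P}}
\newcommand{\zip}{\mathsf{zip}}
\newcommand{\alt}{\mathsf{alt}}
\newcommand{\nf}{\mathbf{NF}}
\newcommand{\nat}{\mathbf{N}}
\newcommand{\TT}{\mathbf{T}_s}
\newcommand{\str}{D^{\omega}}
\newcommand{\pstr}{D_{\bot}^{\omega}}

\title{Well-definedness of Streams\\ by Fixed Points and Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Zantema states that a proper stream specification has a unique
solution if a derived term rewriting system (TRS), its observational variant,
terminates.

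We give a short proof. Once streams may have undefined entries, a solution
exists by a fixed point argument. Termination is then used a single time, to
eliminate $\hd$ and $\tl$ from ground terms, and this gives both totality and
uniqueness. The confluence and congruence arguments of the original proof are
not needed.

Uniqueness has to be understood among models that are closed under taking
tails. This condition is missing from the printed statement, and we show that
the statement is false without it.
\end{abstract}

\section{Introduction}

An infinite sequence of data, or \emph{stream}, can often be described by a few
equations. Writing $x:\sigma$ for the stream with first element $x$ and
remainder $\sigma$, the paper folding stream $p$ is described by
\[ p = \zip(\alt,p), \qquad \alt = 0:1:\alt, \qquad
   \zip(x:\sigma,\tau) = x:\zip(\tau,\sigma). \]
These equations have exactly one solution, but similar ones may have none or
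many. Zantema \cite{Z09,Z10} gave a criterion that termination provers can
check. He turns the equations into rewrite rules for computing the $\hd$ and the
$\tl$ of a term. His main theorem \cite[Theorem~5.1]{Z10} states that if these
rules terminate, then the equations have a unique solution.

The original proof assigns to a term $t$ the stream of normal forms of the terms
$\hd(\tl^i(t))$, relying on confluence. Most of the work then goes into showing
that this assignment is compositional: the stream of $f(t)$ must depend only on
the stream of $t$. This congruence property \cite[Lemma~5.2]{Z10} is proved by
following replaced subterms through reductions, by induction on a combination of
the rewrite and subterm orders. Three more lemmas deal with validity of the
equations and with uniqueness.

We work in the opposite order. First we solve the equations, allowing streams to
have undefined entries. This needs no termination, and as the solution consists
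of functions on streams from the start, there is no congruence property to
prove. Then we observe that $\hd(\tl^i(t))$ can be rewritten to a data element
by steps that are sound in every solution. So the $i$-th entry of $t$ is defined
in our solution, which gives existence, and it is the same in all solutions,
which gives uniqueness.

One correction to the statement is unavoidable. In \cite{Z10} the carrier of a
model need not be closed under taking tails, and an equation for $f(x:\sigma)$
says nothing about a stream whose tail is missing. Because of this the printed
uniqueness claim fails, even for an example from \cite{Z10} itself; see
Example~\ref{excounter}. We prove both variants of the main result of
\cite{Z10} from the original termination hypothesis:
\begin{itemize}
\item for arbitrary proper specifications, existence as printed and uniqueness
among the models closed under tails (Theorem~\ref{main});
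\item for data independent specifications, existence and uniqueness on all
streams (Theorem~\ref{main2}).
\end{itemize}
Closure under tails is also required in \cite[Section~8]{Z10}, for another
purpose.

The tools we use are classical. Solving recursive equations by fixed points goes
back to Kleene and Scott, and for streams to Kahn \cite{K74}. Sequences with
undefined entries occur in the semantics of Lucid \cite{AW76}; compare also the
study of polymorphic stream equations in \cite{SB12}. Asking whether the least
solution is fully defined is the idea behind Sijtsma's productivity \cite{S89}.
Soundness of innermost steps is the idea behind Zantema's own uniqueness
argument. Our contribution is to apply this last idea to a partial solution, so
that it proves existence as well.

Among later work, Ro\c{s}u and Lucanu \cite{RL14} give a termination criterion
for general behavioral specifications, but their notion of being well specified
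is proof-theoretic and not about models. The syntactic method for stream
differential equations \cite{HKR17} yields unique solutions for a format that
defines causal operations only. Endrullis, Hendriks and Bakhshi
\cite[Section~2]{EHB12} noticed, for behavioral models, that an element outside
the image of `$:$' escapes pattern matching; our counterexample rests on the
same effect. We know of no proof of Zantema's theorem other than his own, and of
no earlier correction.

Sections~\ref{secspec} and~\ref{secobs} recall specifications, models and the
observational variant. Section~\ref{secmain} contains the main theorem, the
counterexample and the proof. Section~\ref{secind} treats the data independent
case, and Section~\ref{secconcl} concludes.

\section{Specifications and Their Models}
\label{secspec}

We use the setting of \cite{Z10} and standard rewriting terminology \cite{BN98}.
There are two sorts, $d$ for data and $s$ for streams. Data are given by a
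signature $\Sigma_d$ of symbols of types $d^n\to d$ and a terminating orthogonal
TRS $R_d$ over it. The unique normal form of a ground $\Sigma_d$-term $u$ is
written $\nf(u)$, and $D$ is the set of these normal forms. We exclude the
degenerate case $D=\emptyset$.\footnote{This is necessary. For $D=\emptyset$
the single equation $c=f(c)$ is proper and has a terminating observational
variant, but there is no stream to interpret $c$.}
Streams are built by the symbol `$:$' of type $d\times s\to s$ and a signature
$\Sigma_s$ of symbols of types $d^n\times s^m\to s$. The ground terms of sort
$s$ over $\Sigma_d\cup\Sigma_s\cup\{:\}$ form the set $\TT$. We write $x$ for
data variables, $\sigma,\tau$ for stream variables, and use vectors for lists of
arguments.

\begin{defi}
A \emph{proper stream specification} $(\Sigma_d,\Sigma_s,R_d,R_s)$ adds to this
a set $R_s$ of equations $f(\vec u,\vec t\,)=r$ over
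$\Sigma_d\cup\Sigma_s\cup\{:\}$, with $f\in\Sigma_s$, such that
\begin{itemize}
\item each stream argument $t_j$ has the form $\sigma$ or $x:\sigma$;
\item $R_s\cup R_d$, read from left to right, is an orthogonal TRS;
\item each term $f(\vec d,e_1:t_1,\ldots,e_m:t_m)$ with $f\in\Sigma_s$,
$\vec d\in D^n$ and $\vec e\in D^m$ is an instance of a left-hand side of $R_s$.
\end{itemize}
\end{defi}

Let $\str$ be the set of maps $\nat\to D$.

\begin{defi}
A \emph{model} consists of a set $S\subseteq\str$, closed under prefixing by
elements of $D$, and a function $[f]:D^n\times S^m\to S$ for each
$f\in\Sigma_s$ of type $d^n\times s^m\to s$. The value $[v]$ of a ground term
$v$ is obtained by reading $f\in\Sigma_s$ as $[f]$, the symbol `$:$' as
prefixing, and $g\in\Sigma_d$ as the map $\vec d\mapsto\nf(g(\vec d\,))$. The
model
\begin{itemize}
\item \emph{satisfies} the specification if $[\ell\rho]=[r\rho]$ for all
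equations $\ell=r$ of $R_s$ and all ground substitutions $\rho$ over
$\Sigma_d\cup\Sigma_s\cup\{:\}$;
\item is \emph{generated} if $S=\{[t]\mid t\in\TT\}$;
\item is \emph{closed} if the tail of each stream in $S$ lies in $S$.
\end{itemize}
\end{defi}

In particular $[u]=\nf(u)$ for a ground $\Sigma_d$-term $u$. An equation
\emph{holds} in a model if its two sides have the same value under every
assignment of elements of $D$ and $S$ to its variables. In a generated model the
assignments are exactly the values of ground substitutions. So a generated model
satisfies the specification if and only if the equations of $R_s$ hold in it.

\section{The Observational Variant}
\label{secobs}

Fix a proper specification. Extend the signature by two fresh symbols
$\hd:s\to d$ and $\tl:s\to s$, which we call \emph{observers}; the letter $o$
stands for either of them. In a closed model they have their usual meaning.

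The TRS $\pob(R_s)$ is obtained by treating each equation $\ell=r$ of $R_s$ as
follows: for every argument $x:\sigma$ of $\ell$, replace that argument by
$\sigma$, and in $r$ simultaneously substitute $\hd(\sigma)$ for $x$ and
$\tl(\sigma)$ for $\sigma$. After renaming, every rule has the form
$f(\vec u,\vec\sigma)\to r$ with $\vec\sigma=\sigma_1,\ldots,\sigma_m$.

\begin{defi}[\cite{Z10}]
The \emph{observational variant} $\Obs(R_s)$ has the rules
$\hd(x:\sigma)\to x$ and $\tl(x:\sigma)\to\sigma$, and for each rule $\ell\to r$
of $\pob(R_s)$ the rules
\[ \begin{array}{lll}
\hd(\ell)\to u, & \tl(\ell)\to t & \text{if $r$ has the form $u:t$,}\\
\hd(\ell)\to\hd(r), & \tl(\ell)\to\tl(r) & \text{otherwise.}
\end{array} \]
\end{defi}

\begin{example}
\label{exobs}
Take $D=\{0,1\}$, $R_d=\emptyset$ and the equations of \cite[Example~4]{Z10}:
\[ c=1:c, \qquad f(x:\sigma)=g(f(\sigma)), \qquad g(x:\sigma)=c. \]
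Besides the two rules for `$:$', the observational variant has the rules
\[ \hd(c)\to 1, \quad \tl(c)\to c, \quad
   o(f(\sigma))\to o(g(f(\tl(\sigma)))), \quad o(g(\sigma))\to o(c). \]
It terminates, as reported in \cite{Z10}. To check this by hand, put
$|\sigma|=0$, $|c|=1$, $|g(t)|=2$, $|f(t)|=|t|+3$, $|u:t|=|t|+1$ and
$|\tl(t)|=|t|$. No step increases $|\cdot|$, and every step decreases the sum of
$|t|$ over all occurrences of subterms $o(t)$.
\end{example}

\section{The Main Theorem}
\label{secmain}

\begin{thm}
\label{main}
If $(\Sigma_d,\Sigma_s,R_d,R_s)$ is proper and $\Obs(R_s)\cup R_d$ terminates,
then exactly one closed generated model satisfies the specification.
\end{thm}

Theorem~5.1 of \cite{Z10} is this statement without the word ``closed''. The
next example shows that the word cannot be left out. It is not needed for the
proof.

\begin{example}
\label{excounter}
The specification of Example~\ref{exobs} is satisfied by the closed generated
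model with carrier $D^*1^\omega$ in which $c$, $f$ and $g$ always return
$1^\omega$. For a second model, put $w=10^\omega$,
$S=D^*1^\omega\cup D^*w$ and
\[ [c]=1^\omega, \qquad [f](s)=w, \qquad
   [g](s)=\begin{cases} w & \text{if } s=w,\\
                        1^\omega & \text{otherwise.}\end{cases} \]
This model is generated, since $[c]=1^\omega$ and $[f(c)]=w$. It satisfies the
first equation, and both sides of the second have value $w$. As
$0^\omega\notin S$, no ground term $u:t$ has value $w$, so it satisfies the
third equation too. Hence two different generated models satisfy the
specification.

The faulty step in \cite{Z10} is the claim, in the proof of Lemma~5.5, that
innermost steps preserve values in every model of the specification. Here the
innermost step $\tl(g(f(c)))\to\tl(c)$ turns $0^\omega$ into $1^\omega$. Adding
a symbol $h$ with the equation $h(x:\sigma)=\sigma$ does not help, for $[h]$ may
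fix $w$ and take the tail of every other stream in $S$.
\end{example}

The proof of Theorem~\ref{main} has three steps.
\begin{itemize}
\item We restate the specification as a system of recursive definitions.
\item We solve this system over streams with undefined entries.
\item We use termination to eliminate observers, in all solutions at once.
\end{itemize}

Let $f\in\Sigma_s$ and $\vec d\in D^n$, and pick $e\in D$. In a rule
$f(\vec u,\vec\sigma)\to r$ of $\pob(R_s)$, the pattern $\vec u$ matches
$\vec d$ if and only if the original left-hand side matches
$f(\vec d,e:\sigma_1,\ldots,e:\sigma_m)$. By properness this happens for exactly
one rule. Instantiating its data variables accordingly gives the
\emph{defining equation}
\begin{equation}
\label{eqdef}
f(\vec d,\vec\sigma)=r_{f,\vec d},
\end{equation}
whose only variables are $\vec\sigma$.

\begin{lem}
\label{lemdef}
In a closed model, the equations of $R_s$ hold if and only if the defining
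equations hold.
\end{lem}
\begin{proof}
In a closed model, prefixing is a bijection $D\times S\to S$ with inverse
$(\hd,\tl)$. As left-hand sides are linear, passing from $R_s$ to $\pob(R_s)$ is
a change of variables along this bijection. So $R_s$ holds if and only if
$\pob(R_s)$ does, that is, if and only if all instances of $\pob(R_s)$ hold in
which the data variables are replaced by elements of $D$. In such an instance
the data arguments on the left lie in $D$, because an $R_d$-redex in them would
give an overlap between $R_s$ and $R_d$. So these instances are exactly the
defining equations.
\end{proof}

Let $D_\bot=D\cup\{\bot\}$ for a new element $\bot$, and let $\pstr$ be the set
of all maps $\nat\to D_\bot$. A \emph{partial model} is a family of functions
$[f]:D^n\times(\pstr)^m\to\pstr$ for $f\in\Sigma_s$. Terms now take values in
$D_\bot$ and $\pstr$. The symbols `$:$', $\hd$ and $\tl$ keep their usual
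meaning and treat $\bot$ like any other entry. A symbol of $\Sigma_d$ or
$\Sigma_s$ returns $\bot$, respectively $\bot^\omega$, if one of its data
arguments is $\bot$, and otherwise is read as before.

By a \emph{solution} we mean a closed model or a partial model in which the
defining equations hold, with $\vec\sigma$ ranging over $S$ or $\pstr$,
respectively.

\begin{lem}
\label{lemfix}
Some partial model is a solution.
\end{lem}
\begin{proof}
Order $D_\bot$ by putting $\bot$ below the pairwise incomparable elements of
$D$, and order $\pstr$ and the partial models pointwise. Let $\mathcal M$ be the
set of partial models in which each $[f]$ is monotone in its stream arguments.
Every chain in $\mathcal M$, including the empty one, has a supremum in
$\mathcal M$, computed pointwise.

Write $[r]^M_{\vec s}$ for the value of $r$ in $M$ when $\vec s$ is assigned to
$\vec\sigma$. For $M\in\mathcal M$ every symbol denotes an operation that is
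monotone in all arguments. So, by induction on $r$, the value $[r]^M_{\vec s}$
is monotone both in $M\in\mathcal M$ and in $\vec s$. Hence
\[ [f]^{\Phi(M)}(\vec d,\vec s\,)=[r_{f,\vec d}]^M_{\vec s} \]
defines a monotone map $\Phi:\mathcal M\to\mathcal M$, whose fixed points are
solutions. It has a fixed point by the textbook argument: the set
$\{M\mid M\le\Phi(M)\}$ is closed under $\Phi$ and under suprema of chains, so
by Zorn's lemma it has a maximal element $M$, and then $M=\Phi(M)$.
\end{proof}

\begin{lem}
\label{lemelim}
Suppose that $\Obs(R_s)\cup R_d$ terminates. Then every ground term $v$ over the
extended signature rewrites to a ground term $v'$ without observers such that
$[v]=[v']$ in every solution.
\end{lem}
\begin{proof}
If $v$ contains an observer, choose an innermost subterm of the form $o(t)$, so
that $t\in\TT$. If the root of $t$ is `$:$', apply the rule for $o(x:\sigma)$,
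which preserves the value. Otherwise $t=f(\vec u,\vec t\,)$ with $f\in\Sigma_s$
and ground $\Sigma_d$-terms $\vec u$. Rewrite these by $R_d$ to their values
$\vec d\in D^n$. Now a rule of $\Obs(R_s)$ rewrites $o(f(\vec d,\vec t\,))$ to
\[ o(r_{f,\vec d}[\vec\sigma:=\vec t\,]) \]
or, if $r_{f,\vec d}$ has root `$:$', directly to the component selected by $o$.
By (\ref{eqdef}) this preserves the value in every solution.

Repeat this as long as an observer is left. Each round makes at least one
rewrite step, so the process stops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $t\in\TT$ and $i\in\nat$, apply Lemma~\ref{lemelim} to $\hd(\tl^i(t))$ and
to $\tl(t)$. This gives a ground $\Sigma_d$-term $u_{t,i}$ and a term $t'\in\TT$
such that, in every solution,
\begin{equation}
\label{eqval}
[t](i)=\nf(u_{t,i})\in D \qquad\text{and}\qquad \tl([t])=[t'].
\end{equation}

\emph{Existence.} Take the solution of Lemma~\ref{lemfix} and put
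$S=\{[t]\mid t\in\TT\}$. By its definition $S$ is closed under all $[f]$ and
under prefixing by elements of $D$. By (\ref{eqval}) it is contained in $\str$
and closed under tails. So restricting to $D$ and $S$ gives a closed generated
model, in which the defining equations still hold. By Lemma~\ref{lemdef} it
satisfies the specification.

\emph{Uniqueness.} By Lemma~\ref{lemdef}, any closed generated model satisfying
the specification is a solution, so (\ref{eqval}) determines $[t]$ for all
$t\in\TT$. As the model is generated, this determines $S$, and it determines
each $[f]$ through
$[f](\vec d,[t_1],\ldots,[t_m])=[f(\vec d,t_1,\ldots,t_m)]$.
\end{proof}

Since $\hd(\tl^i(t))$ rewrites to $\nf(u_{t,i})$, our model is the one
constructed in \cite{Z10}. Thus a generated model of the specification agrees
with the values computed by the observational variant if and only if it is
closed, and no weaker condition on models can repair the printed statement.

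Often closure is automatic. Suppose that every $t\in\TT$ rewrites by
$R_s\cup R_d$ to a term $u:t'$, which is equivalent to productivity of all
ground terms \cite[Proposition~2]{ZR09}. Then every generated model of the
specification is closed, and Theorem~\ref{main} gives the conclusion exactly as
printed.

\section{Data Independent Specifications}
\label{secind}

The same method gives \cite[Theorem~7.1]{Z10}, for which that paper sketches a
proof. Here the variables in the equations range over all streams. This is the
reading under which the theorem is applied in \cite{Z10}, to a specification
that has no ground stream terms.

\begin{thm}
\label{main2}
In addition to the hypotheses of Theorem~\ref{main}, suppose that all data
subterms of left-hand sides of $R_s$ are variables. Then the equations of $R_s$
hold in exactly one model with $S=\str$.
\end{thm}
\begin{proof}
By Lemma~\ref{lemdef}, the models in question are the solutions with carrier
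$\str$. In this proof we consider only solutions with carrier $\str$ or $\pstr$.
Fix $f\in\Sigma_s$, $\vec d\in D^n$, $\vec s\in(\str)^m$ and $i\in\nat$, and
evaluate terms with $\vec s$ assigned to $\vec\sigma$. Call a data term
\emph{simple} if it is built by symbols of $\Sigma_d$ from terms
$\hd(\tl^j(\sigma_k))$. The value of a simple term lies in $D$ and does not
depend on the solution.

Start from $\hd(\tl^i(f(\vec d,\vec\sigma)))$. As long as there is a subterm
$o(t)$ with the root of $t$ in $\Sigma_s\cup\{:\}$, choose an innermost one. The
data arguments of $t$ are then simple. As there are no data patterns to match, a
rule of $\Obs(R_s)$ applies to $o(t)$. This step preserves the value in every
solution. If the root of $t$ is `$:$' this is immediate. Otherwise it follows
from the defining equation for that root and the values of the data arguments,
which lie in $D$.

By termination the process stops, and the final term is simple. So
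$[f](\vec d,\vec s\,)(i)$ is the same in all solutions, which proves uniqueness.
It also lies in $D$, so the solution of Lemma~\ref{lemfix} restricts to $\str$,
which proves existence.
\end{proof}

\section{Conclusions}
\label{secconcl}

Every proper specification has a solution over streams with undefined entries,
and termination of the observational variant shows that ground terms have no
such entries. Compared with \cite{Z10}, the short fixed point argument of
Lemma~\ref{lemfix} takes the place of confluence of $\Obs(R_s)\cup R_d$, of the
congruence lemma with its two claims, and of the joinability argument used to
verify the equations. We never compare two reductions. The only rewriting
argument left is Lemma~\ref{lemelim}, which uniqueness requires in any case.

The proof also explains the closure condition. Replacing the pattern $x:\sigma$
by $\hd$ and $\tl$ is justified when prefixing is a bijection $D\times S\to S$,
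and this is the case precisely for closed models.

\end{document}
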